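\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{Secret Sharing for the V\'amos Matroid Beyond the Linear Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study perfect secret sharing for the two ports of the V\'amos matroid, which are access structures on seven participants and a standard test case for non-Shannon information inequalities. Since 2007, the best known upper bound on their information ratio has been $4/3$, and this value is optimal among linear schemes. We show that it is not optimal in general: both ports admit perfect schemes in which the entropy of every share is less than $1.2213$ times the entropy of the secret. More precisely, the optimal information ratio is at most $3-\beta^{\star}$, where $\beta^{\star}$ is the three-slope sum-difference exponent from the arithmetic approach to the Kakeya problem. The construction places the four pairs of the matroid at the vertices of a random parallelogram, one of whose diagonals has much more entropy than the sides and the other diagonal. For the port with best known lower bound $561/491$, the result removes more than half of the gap between the bounds. The exact ratios remain open.
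\end{abstract}

\section{Introduction}
\label{sec:intro}
A secret sharing scheme distributes a secret among participants so that qualified coalitions can recover it, while all other coalitions learn nothing \cite{Shamir,Blakley}. Its cost is measured by the \emph{information ratio}, the largest entropy of a share divided by the entropy of the secret. Most known schemes are linear, and most known converses come from information inequalities. When the two do not meet, it is usually unclear which side is loose.

This question is particularly natural for matroids. Brickell and Davenport showed that every access structure with an ideal scheme, i.e.\ one with shares as small as the secret, is a port of a matroid \cite{BD}. Ports of linearly representable matroids do have ideal schemes. Much less is known about the ports of other matroids.

\subsection{The V\'amos ports}
The V\'amos matroid has eight points and violates Ingleton's inequality \cite{Ingleton}, so it has no linear representation. Seymour proved that its ports are not ideal \cite{Seymour}. Beimel, Livne and Padr\'o used the Zhang--Yeung inequality \cite{ZY98} to show that both ports have information ratio at least $11/10$, and proved a bound of $5/4$ for linear schemes \cite{BLP}. For one of the ports, the general lower bound was later raised to $9/8$ \cite{MB}, to $33/29$ \cite{FKMP} and to $561/491\approx 1.1426$ \cite{GR}.

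The upper bound has seen no such progress. Mart\'i-Farr\'e and Padr\'o gave linear schemes of ratio $4/3$ \cite{MFP}. Farr\`as, Kaced, Mart\'in and Padr\'o then proved that no linear scheme does better, over any finite field and for any secret length \cite{FKMP}. This left open whether the lower bounds can be pushed all the way to $4/3$, or whether nonlinear schemes are more efficient. We show that the latter is the case.

\subsection{Random parallelograms and the adopted approach}
\label{subsec:approach}
The eight points of the matroid form four pairs $A,B,C,D$, each of rank $2$. Five of the six unions of two pairs have rank $3$, while $C\cup D$ has rank $4$. A good scheme should imitate this pattern with entropies.

To see how such a pattern can arise, let $X$ and $Y$ be dependent random elements of a finite abelian group, and let $U$ be uniform and independent of them. Consider
\begin{equation}
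\label{eq:parallelogram}
\xi_A=U+X,\qquad \xi_B=U+Y,\qquad \xi_C=U,\qquad \xi_D=U+X+Y.
\end{equation}
The joint entropy of two vertices equals $H(U)$ plus the entropy of their difference. Up to sign, this difference is $X$, $Y$ or $X-Y$ for five of the six choices, and it is $X+Y$ for $(\xi_C,\xi_D)$. We would obtain the V\'amos pattern exactly if $X$, $Y$ and $X-Y$ had entropy $1$, while $X+Y$ and $U$ had entropy $2$.

How large $H(X+Y)$ can be, relative to the other three entropies, is the entropic form of the sum-difference problem of Katz and Tao \cite{KT,Lemm,GreenRuzsa}. A factor of $2$ is impossible. However, any factor above $5/3$ turns out to be enough to beat all linear schemes, and such factors are known to be attainable.

\subsection{Contributions and related works}
Our main result (Theorem~\ref{thm:main}, Section~\ref{sec:main}) states that both V\'amos ports have optimal information ratio at most $3-\beta^{\star}<1.2213$, where $\beta^{\star}$ is the sum-difference exponent. The schemes have perfect recovery and perfect privacy. To our knowledge, this is the first improvement on $4/3$ for either port.

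The central step turns \eqref{eq:parallelogram} into an almost entropic polymatroid that is close to the V\'amos pattern (Theorem~\ref{thm:four}, Section~\ref{sec:four}). We then adapt this polymatroid to the position of the dealer, split each pair into two points, and pass to a perfect scheme.

\textbf{Related works:} The distributions that we use are due to Ruzsa (see \cite{KT}) and Lemm \cite{Lemm}. The splitting step is an application of Mat\'u\v{s}'s convolution theorem \cite{Matus}. The linear components added along the way are standard extreme rays of the cone of four-element polymatroids, and our bookkeeping follows the analysis of that cone in \cite{MS,MC}.

The closest separation result is due to Khazaei \cite{Khazaei}. He shows that, under statistical security, general schemes attain share-size vectors outside the linear region for fifteen access structures on five participants, using the partial schemes of Jafari and Khazaei \cite{JK}. Our result concerns different access structures and perfect security.

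The relation between approximate and perfect schemes is discussed by Kaced \cite{Kaced} and Csirmaz \cite{Csirmaz}. In particular, the repair of imperfect recovery by short additional shares appears in \cite{Kaced}. In \cite{Duality}, perfect schemes are obtained for an access structure whose qualified sets are the spanning sets of a matroid, by matching the distributions of all unqualified views. The V\'amos ports have qualified sets that do not span, so we include a full proof of the transfer that we need.

\subsection{Notation}
Logarithms are to base $2$, and all random variables take finitely many values. We write $[K]=\{1,\ldots,K\}$ and $x_T=(x_i:i\in T)$. The symbols $A,B,C,D$ denote both the four pairs of the matroid and the elements of the index set $\mathcal{N}=\{A,B,C,D\}$. Subsets of $\mathcal{N}$ are written by juxtaposition, and are identified with the corresponding unions of pairs.

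\section{Problem Setting}
\label{sec:setting}
\subsection{Schemes and information ratio}
An access structure $\Gamma$ on $[K]$ is an upward-closed family of subsets with $[K]\in\Gamma$ and $\emptyset\notin\Gamma$. Its members are called \emph{qualified}. A \emph{perfect scheme} for $\Gamma$ is a tuple of random variables $(S,S_1,\ldots,S_K)$ with $H(S)>0$ such that
\begin{equation}
H(S\mid S_Q)=0\quad\forall Q\in\Gamma,\qquad I(S;S_T)=0\quad\forall T\notin\Gamma .
\end{equation}
The optimal information ratio is
\begin{equation}
\sigma(\Gamma)\triangleq\inf\ \max_{i\in[K]}\frac{H(S_i)}{H(S)},
\end{equation}
where the infimum is over all perfect schemes. A scheme is \emph{linear} if the secret and the shares are vector-valued linear functions of a uniform vector over a finite field. The infimum over linear schemes is denoted by $\lambda(\Gamma)$.

\subsection{The V\'amos matroid and its ports}
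Let $A=\{a,a'\}$, $B=\{b,b'\}$, $C=\{c,c'\}$ and $D=\{d,d'\}$. The V\'amos matroid is the rank-$4$ matroid on these eight points whose bases are all $4$-sets except
\begin{equation}
\label{eq:planes}
AB,\quad AC,\quad AD,\quad BC,\quad BD .
\end{equation}
We call these five sets \emph{planes}. Given a point $o$, called the dealer, the port $\Gamma_o$ has the other seven points as participants, and a set is qualified if it spans $o$. Explicitly:
\begin{itemize}
\item a $3$-set $T$ is qualified if and only if $T\cup\{o\}$ is a plane;
\item a $4$-set is qualified if and only if it is not a plane;
\item every smaller set lies in an unqualified $3$-set, and every larger set contains a qualified $4$-set.
\end{itemize}
By symmetry, every port is isomorphic to $\Gamma_a$ or $\Gamma_c$. It is known that $\lambda(\Gamma_a)=\lambda(\Gamma_c)=4/3$ \cite{MFP,FKMP} and that $\sigma(\Gamma_c)\ge 561/491$ \cite{GR}.

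\subsection{Almost entropic polymatroids}
A set function is \emph{entropic} if it has the form $T\mapsto H(\xi_T)$ for some random variables $(\xi_i)$, and \emph{almost entropic} if it is a limit of entropic functions. Almost entropic functions are monotone and submodular, and they form a closed convex cone \cite{ZY97}. We use the following result of Mat\'u\v{s}.

\begin{lemma}[{\cite[Th.~2]{Matus}, see also \cite{MC}}]
\label{lem:conv}
Let $f$ be almost entropic, and let $u(T)=\sum_{i\in T}u_i$ with all $u_i\ge0$. Then $T\mapsto\min_{T'\subseteq T}\{f(T')+u(T\setminus T')\}$ is almost entropic.
\end{lemma}

A function $g$ on the subsets of $\{o\}\cup[K]$ is said to \emph{realize} $\Gamma$ if $g(o)>0$ and, for every $T\subseteq[K]$, the increment $g(T\cup\{o\})-g(T)$ equals $0$ when $T\in\Gamma$ and equals $g(o)$ when $T\notin\Gamma$.

\section{Main Result and Insights}
\label{sec:main}
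We first define the exponent in terms of which the bound is expressed.

\begin{definition}
\label{def:beta}
A pair $(X,Y)$ of integer-valued random variables is \emph{admissible} if it is not constant and $X+Y$ determines $(X,Y)$. For such a pair, let
\begin{equation}
\beta(X,Y)\triangleq\frac{H(X+Y)}{\max\{H(X),H(Y),H(X-Y)\}} .
\end{equation}
The \emph{sum-difference exponent} $\beta^{\star}$ is the supremum of $\beta(X,Y)$ over admissible pairs.\footnote{The roles of $X+Y$ and $X-Y$ are usually interchanged, which amounts to replacing $Y$ by $-Y$.}
\end{definition}

\begin{theorem}
\label{thm:main}
Both ports $\Gamma\in\{\Gamma_a,\Gamma_c\}$ of the V\'amos matroid satisfy
\begin{equation}
\label{eq:main}
\sigma(\Gamma)\ \le\ 3-\beta^{\star}\ <\ 1.2213 .
\end{equation}
\end{theorem}

The first inequality is proved in Sections~\ref{sec:four} and~\ref{sec:achievability}, with the passage to perfect schemes deferred to Appendix~\ref{app:perfect}. The second follows from the pair evaluated in Appendix~\ref{app:numbers}. Before turning to the proofs, we discuss some consequences.

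\subsection{Suboptimality of linear schemes}
Combining Theorem~\ref{thm:main} with the bounds of \cite{FKMP,GR} gives the following.

\begin{corollary}
For both V\'amos ports, $\sigma(\Gamma)<5/4<4/3=\lambda(\Gamma)$. Moreover,
\begin{equation}
1.1425<\sigma(\Gamma_c)<1.2213 .
\end{equation}
\end{corollary}

Hence even the earlier linear bound $5/4$ of \cite{BLP} fails for general schemes. A very small example already separates $\sigma$ from $\lambda$. Let $(X,Y)$ be uniform on $\{(0,0),(1,0),(0,-1)\}$, as in Ruzsa's construction. Then $X+Y$ is uniform on three values, while each of $X$, $Y$ and $X-Y$ has distribution $(1/3,2/3)$. Therefore
\begin{equation}
\beta(X,Y)=\frac{\log 3}{\log3-2/3}>1.725,
\end{equation}
which yields $\sigma(\Gamma)<1.275$.

\subsection{Limits of the construction}
Any improved sum-difference example improves \eqref{eq:main}. On the other hand, the theorem of Katz and Tao gives $\beta^{\star}\le 11/6$ \cite{KT,Lemm}, so the bound $3-\beta^{\star}$ is at least $7/6$. Theorem~\ref{thm:main} therefore cannot meet the current lower bound, and we do not claim that it is tight.

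\begin{remark}\textbf{(Share size).}
As in \cite{MFP,FKMP,GR}, shares are measured by their entropy. In our schemes, a participant receives a longer share with a probability that vanishes as the secret grows. We make no claim about the worst-case share length of perfect schemes, or about computational efficiency.
\end{remark}

\section{A Four-Element Polymatroid from Sums and Differences}
\label{sec:four}
In this section, we treat each pair of the matroid as a single element and ignore the dealer.

\begin{theorem}
\label{thm:four}
For every admissible $(X,Y)$, there are $s>0$ and $\rho\ge0$ with $\rho/s\le 2-\beta(X,Y)$ such that the following function on the nonempty subsets of $\mathcal{N}$ is almost entropic:
\begin{equation}
\label{eq:h1}
h_1(\mathcal{I})=
\begin{cases}
2s-\rho, & |\mathcal{I}|=1,\\
3s-\rho, & \mathcal{I}\in\{AB,AC,AD,BC,BD\},\\
4s-2\rho, & \text{otherwise}.
\end{cases}
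\end{equation}
\end{theorem}

For $\rho=0$, this would be $s$ times the V\'amos pattern. The rest of this section proves the theorem. Throughout, $J\triangleq H(X+Y)=H(X,Y)$.

\subsection{Compressing the parallelogram}
In \eqref{eq:parallelogram}, the entropy of $U$ is the logarithm of the group size, which may be much larger than $J$. We remove the excess by linear hashing, which preserves the parallelogram.

\begin{lemma}
\label{lem:h0}
The function $h_0$ in Table~\ref{tab:four} is almost entropic.
\end{lemma}

\begin{table}[h]
\centering
\begin{tabular}{c|ccccc}
 & singletons & $AB$ & $AC,\ BD$ & $AD,\ BC$ & $CD$, triples, $\mathcal{N}$\\ \hline
$h_0$ & $J$ & $J+H(X-Y)$ & $J+H(X)$ & $J+H(Y)$ & $2J$\\
$F_1$ & $3$ & $4$ & $5$ & $5$ & $6$\\
$F_2$ & $1$ & $2$ & $1$ & $2$ & $2$\\
$F_3$ & $1$ & $2$ & $2$ & $1$ & $2$
\end{tabular}
\caption{The function $h_0$, and the linear components defined in \eqref{eq:F}.}
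\label{tab:four}
\end{table}

\begin{proof}
Choose a prime $q$ such that reduction modulo $q$ is injective on the supports of $X$, $Y$, $X-Y$ and $X+Y$, and regard these variables as elements of $\mathbb{F}_q$. Let $(\mathbf{X},\mathbf{Y})$ consist of $n$ independent copies of $(X,Y)$. Fix $\eta>0$ and set $k=\lceil n(J+\eta)/\log q\rceil$.

Let $\mathbf{W}$ be any of $\mathbf{X}$, $\mathbf{Y}$, $\mathbf{X}-\mathbf{Y}$ and $\mathbf{X}+\mathbf{Y}$. It has i.i.d.\ entries of entropy at most $J$, so with probability $1-o(1)$ it lies in a fixed set of size at most $2^{n(J+\eta/2)}$. A uniformly random matrix $\Phi\in\mathbb{F}_q^{k\times n}$ maps two given distinct vectors to the same point with probability $q^{-k}$. Hence $\mathbf{W}$ can be decoded from $\Phi\mathbf{W}$ with average error probability at most $o(1)+2^{-n\eta/2}$. We fix matrices $\Phi$ for which all four error probabilities vanish as $n\to\infty$. By Fano's inequality,
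\begin{equation}
\label{eq:fano}
H(\Phi\mathbf{W})=H(\mathbf{W})-o(n).
\end{equation}

Let $U$ be uniform on $\mathbb{F}_q^k$ and independent of $(\mathbf{X},\mathbf{Y})$, and put
\[
\xi_A=U+\Phi\mathbf{X},\quad \xi_B=U+\Phi\mathbf{Y},\quad \xi_C=U,\quad \xi_D=U+\Phi(\mathbf{X}+\mathbf{Y}).
\]
Each vertex is uniform and independent of $(\mathbf{X},\mathbf{Y})$. The entropy of a nonempty set of vertices is thus $k\log q$ plus the joint entropy of their differences. For two vertices, the latter is given by \eqref{eq:fano}. For three or four vertices, the differences are equivalent to $(\Phi\mathbf{X},\Phi\mathbf{Y})$, whose entropy lies between $H(\Phi(\mathbf{X}+\mathbf{Y}))=nJ-o(n)$ and $nJ$. Dividing by $n$, and letting $n\to\infty$ and then $\eta\to0$, we obtain $h_0$.
\end{proof}

\subsection{Equalizing the five planes}
For $\mathcal{J}\subseteq\mathcal{N}$ with $|\mathcal{J}|\ge2$, define
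\begin{equation}
e_{\mathcal{J}}(\mathcal{I})\triangleq\min\{|\mathcal{I}\cap\mathcal{J}|,1\},\qquad
p_{\mathcal{J}}(\mathcal{I})\triangleq\min\{|\mathcal{I}\cap\mathcal{J}|,|\mathcal{J}|-1\}.
\end{equation}
Both functions are entropic. The first arises by giving the members of $\mathcal{J}$ one common uniform bit, and the second by giving them uniform bits with zero sum. The values of
\begin{equation}
\label{eq:F}
F_1\triangleq e_{ABC}+e_{ABD}+p_{ACD}+p_{BCD},\qquad F_2\triangleq e_{AC}+e_{BD},\qquad F_3\triangleq e_{AD}+e_{BC}
\end{equation}
are listed in Table~\ref{tab:four}. Let $E\triangleq\max\{H(X),H(Y),H(X-Y)\}$, and introduce the nonnegative deficits
\[
\delta_1=E-H(X),\quad \delta_2=E-H(Y),\quad \delta_3=E-H(X-Y),\quad \delta=2\delta_1+2\delta_2+\delta_3 .
\]
The function
\begin{equation}
h_0+(\delta_1+\delta_2)F_1+(\delta_2+\delta_3)F_2+(\delta_1+\delta_3)F_3
\end{equation}
is almost entropic. By Table~\ref{tab:four}, it equals $J+2\delta$ on singletons, $J+E+3\delta$ on the five planes, and $2J+4\delta$ on the remaining sets. This is \eqref{eq:h1} with
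\begin{equation}
s=E+\delta,\qquad \rho=2E-J .
\end{equation}
Since $0<J\le H(X)+H(Y)\le 2E$, we have $s>0$ and $\rho\ge0$. Finally, $\rho/s\le\rho/E=2-\beta(X,Y)$, which completes the proof of Theorem~\ref{thm:four}.

\section{Achievability}
\label{sec:achievability}
Fix an admissible pair, take $s$, $\rho$ and $h_1$ from Theorem~\ref{thm:four}, and set $t\triangleq s+\rho$. For each $o\in\{a,c\}$, we realize $\Gamma_o$ with a secret of size $s$ and shares of size at most $t$.

\subsection{Adapting to the dealer}
Define the almost entropic functions
\begin{align}
h_a&\triangleq h_1+\rho\,(e_{ABCD}+p_{ACD}+e_{BC}+e_{BD}),\\
h_c&\triangleq h_1+\rho\,(e_{ABC}+p_{ABCD}+e_{AD}+e_{BD}).
\end{align}
Their values are given in Table~\ref{tab:dealer}.

\begin{table}[h]
\centering
\begin{tabular}{c|ccccccc}
 & $A$ & $C$ & $B,\ D$ & $AC,\ BC$ & $AB,\ AD,\ BD$ & $CD$ & triples, $\mathcal{N}$\\ \hline
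$h_a$ & $t+s$ & $2t$ & $2t$ & $3t$ & $3t$ & $3t+s$ & $3t+s$\\
$h_c$ & $2t$ & $t+s$ & $2t$ & $3t$ & $4t-s$ & $3t+s$ & $4t$
\end{tabular}
\caption{The four-element polymatroids used for $\Gamma_a$ and $\Gamma_c$.}
\label{tab:dealer}
\end{table}

Write $h=h_o$ and $R=h(\mathcal{N})$. Give the dealer weight $s$ and every participant weight $t$, and let $u(T)$ be the total weight of a set $T$ of points. Since $s\le t$, the table shows that the following hold for both dealers.
\begin{enumerate}
\item[(P1)] On each single pair, $h$ equals $u$. On three or four pairs, $h$ equals $R$, and $3t+s\le R\le 4t$.
\item[(P2)] On every union of two pairs, $h$ is at least $3t$.
\item[(P3)] On planes containing $o$, $h$ equals $3t$. On the other planes, $h$ equals $R-s$.
\item[(P4)] We have $h(CD)=3t+s$, and this equals $R$ if $o\notin CD$.
\end{enumerate}

\subsection{Splitting the pairs}
For a set $T$ of points, let $f(T)$ be the value of $h$ on the collection of pairs that meet $T$. This function is almost entropic, since it arises by duplicating each variable. By Lemma~\ref{lem:conv}, so is
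\begin{equation}
g(T)\triangleq\min_{T'\subseteq T}\{f(T')+u(T\setminus T')\}=\min_{\mathcal{I}\subseteq\mathcal{N}}\{h(\mathcal{I})+u(T\setminus\mathcal{I})\},
\end{equation}
where the two minima agree because $h$ and $u$ are monotone. By (P1), the terms with $|\mathcal{I}|=1$ are at least $u(T)$, and the smallest term with $|\mathcal{I}|\ge3$ is $R$. Hence
\begin{equation}
\label{eq:g}
g(T)=\min\Big\{u(T),\ R,\ \min_{|\mathcal{I}|=2}\big\{h(\mathcal{I})+u(T\setminus\mathcal{I})\big\}\Big\}.
\end{equation}

\begin{lemma}
\label{lem:realize}
The function $g$ realizes $\Gamma_o$, with $g(o)=s$ and $g(i)\le t$ for every participant $i$.
\end{lemma}

\begin{proof}
By (P1), (P2) and \eqref{eq:g}, we have $g=u$ on all sets of at most three points. This gives the values on singletons. Now let $T$ be a set of participants, and write $T^{+}=T\cup\{o\}$. Below, $\mathcal{I}$ ranges over the unions of two pairs.

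\emph{Case $|T|=3$.} Here $g(T)=3t$. If $T^{+}$ is a plane, then $g(T^{+})=3t$ by (P3). Suppose that it is not. A term with $\mathcal{I}\ne T^{+}$ is at least $3t+s$, by (P2) and because $T^{+}\setminus\mathcal{I}$ is nonempty. A term with $\mathcal{I}=T^{+}$ requires $\mathcal{I}=CD$, and equals $3t+s$ by (P4). As $u(T^{+})=3t+s\le R$, we get $g(T^{+})=3t+s$.

\emph{Case $|T|=4$.} For both $T$ and $T^{+}$, the weight term in \eqref{eq:g} and all terms with $\mathcal{I}\neq T$ are at least $4t\ge R$. If $T$ is a plane, then (P3) gives $g(T)=R-s$ and $g(T^{+})=R$. If it is not, then $\mathcal{I}=T$ is possible only for $T=CD$, in which case $o\notin CD$ and $h(CD)=R$ by (P4). Hence $g(T)=g(T^{+})=R$.

The increment $g(T^{+})-g(T)$ thus has the required value for all $3$-sets and $4$-sets. By monotonicity and submodularity, it lies in $[0,s]$ and is nonincreasing in $T$. Every smaller set lies in an unqualified $3$-set and every larger set contains a qualified $4$-set, so the remaining cases follow.
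\end{proof}

\subsection{Passing to a perfect scheme}
The function $g$ is only a limit of entropy functions, so the variables that approximate it may have small recovery errors and small leakage. The next lemma removes both. Its proof is given in Appendix~\ref{app:perfect}.

\begin{lemma}
\label{lem:perfect}
Suppose that an almost entropic function $g$ realizes an access structure $\Gamma$, with $g(o)=s$ and $g(i)\le t$ for every participant $i$. Then $\sigma(\Gamma)\le t/s$.
\end{lemma}

From Lemmas~\ref{lem:realize} and~\ref{lem:perfect} and Theorem~\ref{thm:four}, we obtain
\begin{equation}
\sigma(\Gamma_o)\le\frac{t}{s}=1+\frac{\rho}{s}\le 3-\beta(X,Y).
\end{equation}
Optimizing over admissible pairs gives $\sigma(\Gamma_o)\le3-\beta^{\star}$. Together with Appendix~\ref{app:numbers}, this proves Theorem~\ref{thm:main}.

\section{Conclusion}
We showed that linear schemes are suboptimal for both ports of the V\'amos matroid, and lowered the upper bound on their information ratio from $4/3$ to below $1.2213$. The gain comes from the unequal entropies of sums and differences, carried over to the matroid by a random parallelogram. The exact ratios remain unknown. In particular, it would be interesting to decide whether either lies below $7/6$, which the bound $3-\beta^{\star}$ cannot pass. Another open question is whether perfect schemes can beat $4/3$ when shares are measured by their worst-case length.

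\appendix
\section*{Appendices}

\section{Proof of Lemma~\ref{lem:perfect}}
\label{app:perfect}
We first obtain a secret that is nearly uniform given any unqualified view. We then cancel the remaining bias exactly, using rare alternative ways of distributing the shares. Each cancellation is invisible to the coalition that it corrects, but may disturb other coalitions, and these are handled by induction.

\subsection{A nearly balanced secret}
Fix $0<\eta<s/3$. Choose random variables $(Z,X_1,\ldots,X_K)$ with rational probabilities whose entropy function is within $\eta$ of $g$ on every set, where $Z$ corresponds to the dealer. Then
\begin{equation}
H(X_i)\le t+\eta,\qquad H(Z\mid X_Q)\le2\eta\quad\forall Q\in\Gamma,\qquad H(Z\mid X_T)\ge s-2\eta\quad\forall T\notin\Gamma .
\end{equation}
Let $n$ be a large multiple of the common denominator of the probabilities. Let $\Omega$ be the set of tuples $\omega=(z,x_1,\ldots,x_K)$ of length-$n$ sequences whose joint type is exactly this distribution. Constants in the $O(\cdot)$ notation may depend on everything except $n$.

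For a value $x_T$ that occurs in $\Omega$, let $\mathcal{Z}(x_T)$ be the set of sequences $z$ that occur with it. By the standard bounds on type classes, each $x_i$ takes at most $2^{n(t+\eta)}$ values, and
\begin{equation}
\label{eq:types}
n^{-O(1)}\,2^{nH(Z\mid X_T)}\le|\mathcal{Z}(x_T)|\le 2^{nH(Z\mid X_T)} .
\end{equation}
By permuting coordinates, we also see that all pairs $(z,x_T)$ with $z\in\mathcal{Z}(x_T)$ have the same number of completions in $\Omega$.

Let $M=\lfloor2^{n(s-3\eta)}\rfloor$ and $\epsilon=1/n$. Assign to each sequence $z$ an independent uniform label $\ell(z)\in[M]$, and write $\ell(\omega)=\ell(z)$. Let $N_T(x_T)$ be the number of elements of $\Omega$ with a given $x_T$, and let $N_T(x_T,m)$ count those among them with label $m$.

For unqualified $T$, the number of $z\in\mathcal{Z}(x_T)$ with label $m$ is binomial with mean at least $n^{-O(1)}2^{n\eta}$. By the Chernoff bound, it deviates from its mean by more than a fraction $\epsilon$ with doubly exponentially small probability. There are only $2^{O(n)}$ triples $(T,x_T,m)$. For large $n$, we can therefore fix $\ell$ such that
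\begin{equation}
\label{eq:nearly}
\Big|N_T(x_T,m)-\frac{N_T(x_T)}{M}\Big|\le\epsilon\,\frac{N_T(x_T)}{M}\qquad\forall\, T\notin\Gamma,\ x_T,\ m .
\end{equation}

\subsection{Modes, views and weights}
A \emph{mode} is a pair $\mu=(P,\mathcal{O})$, where $P\subseteq[K]$ and $\mathcal{O}$ is a family of nonempty subsets of $[K]\setminus P$ satisfying
\begin{equation}
\label{eq:valid}
Q\setminus P\in\mathcal{O}\qquad\text{for every qualified } Q\not\subseteq P .
\end{equation}
In this mode, each $i\in P$ will receive $x_i$, and each group $G\in\mathcal{O}$ will jointly receive $x_G$. The set $\mathcal{M}$ of modes does not depend on $n$. It contains the \emph{plain mode} $([K],\emptyset)$. The \emph{view} of a set $T$ is
\begin{equation}
V_T(\omega,\mu)\triangleq\Big(T\cap P,\ x_{T\cap P},\ \{(G,x_G):G\in\mathcal{O},\,G\subseteq T\}\Big).
\end{equation}

A \emph{weight} is a function $w:\Omega\times\mathcal{M}\to\mathbb{R}$, possibly with negative values, and $\|w\|$ denotes its largest absolute value. We say that $w$ is \emph{$T$-balanced} if, for every value $v$ of the view, the sum
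\begin{equation}
\sum_{(\omega,\mu):\ V_T(\omega,\mu)=v,\ \ell(\omega)=m}w(\omega,\mu)
\end{equation}
does not depend on $m\in[M]$. The $T$-balanced weights form a linear space.

For unqualified $T$, let $W(x_T,m,\mu)$ be the sum of $w(\omega,\mu)$ over all $\omega$ with the given $x_T$ and with label $m$. Define a linear operator $L_T$ on weights by
\begin{equation}
(L_Tw)(\omega,\mu)\triangleq\frac{\frac1M\sum_{m\in[M]}W(x_T,m,\mu)-W(x_T,\ell(\omega),\mu)}{N_T(x_T,\ell(\omega))},
\end{equation}
and let $d(w)\triangleq\max_{T\notin\Gamma}\|L_Tw\|$. The operator acts on each mode separately, and has the following properties.
\begin{enumerate}
\item[(L1)] The weight $w+L_Tw$ is $T'$-balanced for all $T'\subseteq T$. Indeed, its sum over a fixed $(x_T,m,\mu)$ does not depend on $m$, and $V_{T'}$ is a function of $(x_T,\mu)$.
\item[(L2)] We have $d(w)\le3\|w\|$, by \eqref{eq:nearly} and $\epsilon\le1/2$.
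\item[(L3)] If $w$ depends only on the mode, then $d(w)\le\frac{\epsilon}{1-\epsilon}\|w\|\le2\epsilon\|w\|$, again by \eqref{eq:nearly}.
\end{enumerate}

\subsection{Exact balancing}
For $\Lambda\subseteq[K]$, let $\mathcal{M}_\Lambda$ be the set of modes with $P\subseteq\Lambda$. An unqualified set $T$ is called \emph{$\Lambda$-active} if $T\cup\Lambda$ is qualified, and \emph{$\Lambda$-inactive} otherwise.

\begin{lemma}
\label{lem:balance}
For each $\Lambda\subseteq[K]$, there is a constant $\gamma_\Lambda$, depending only on $\Gamma$ and $\Lambda$, with the following property. Let $w$ be supported on the modes in $\mathcal{M}_\Lambda$, and let it be $T$-balanced for every $\Lambda$-inactive $T$ with $\Lambda\not\subseteq T$. Then there is a weight $w'$, supported on the modes in $\mathcal{M}_\Lambda$, such that $\|w'\|\le\gamma_\Lambda d(w)$ and
\begin{enumerate}
\item[(i)] $w+w'$ is $T$-balanced for every $\Lambda$-active $T$;
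\item[(ii)] $w'$ is $T$-balanced for every $\Lambda$-inactive $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|\Lambda|$. For $\Lambda=\emptyset$ there are no active sets, and we take $w'=0$. Otherwise, list the $\Lambda$-active sets as $T_1,\ldots,T_r$ in order of nondecreasing size. Starting from $w_0=w$, we construct weights $w_j$, supported on the modes in $\mathcal{M}_\Lambda$, such that $w_j$ is balanced for $T_1,\ldots,T_j$ and $w_j-w$ is balanced for all $\Lambda$-inactive sets. Suppose that $w_{j-1}$ has been constructed, and let $T=T_j$.

\emph{Step 1: the correction for $T$.} Since $T$ is unqualified and $T\cup\Lambda$ is qualified, we have $\Lambda\not\subseteq T$. Each proper subset of $T$ is therefore either an earlier active set, or an inactive set that does not contain $\Lambda$. In both cases, $w_{j-1}$ is balanced for it. By (L1), the weight $y\triangleq L_Tw_{j-1}$ is then balanced for every proper subset of $T$, and $w_{j-1}+y$ is $T$-balanced.

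\emph{Step 2: moving the correction to other modes.} Let $\Lambda'=\Lambda\cap T$, which is a proper subset of $\Lambda$. For $\mu=(P,\mathcal{O})\in\mathcal{M}_\Lambda$, define $\phi(\mu)=(P\cap T,\mathcal{O}')$, where
\begin{equation}
\label{eq:phi}
\mathcal{O}'=\{G\in\mathcal{O}:G\subseteq T\}\ \cup\ \{G\subseteq[K]\setminus(P\cap T):\ G\not\subseteq T,\ G\cup\Lambda'\in\Gamma\}.
\end{equation}
To check \eqref{eq:valid}, let $Q$ be qualified and put $G=Q\setminus(P\cap T)$. Then $G\not\subseteq T$ because $Q\not\subseteq T$, and $G\cup\Lambda'\supseteq Q$ because $P\cap T\subseteq\Lambda'$. Thus $\phi(\mu)\in\mathcal{M}_{\Lambda'}$. Define
\[
\tilde y(\omega,\mu')\triangleq\sum_{\mu\in\mathcal{M}_\Lambda:\ \phi(\mu)=\mu'}y(\omega,\mu).
\]
Since $V_T(\omega,\phi(\mu))=V_T(\omega,\mu)$, the weight $w_{j-1}+\tilde y$ is $T$-balanced.

Next, let $T'$ be $\Lambda'$-inactive. No subset of $T'$ belongs to the second family in \eqref{eq:phi}, so
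\begin{equation}
V_{T'}(\omega,\phi(\mu))=V_{T'\cap T}(\omega,\mu).
\end{equation}
By Step 1, it follows that
\begin{equation}
\label{eq:inactive}
\tilde y\ \text{is $T'$-balanced for every $\Lambda'$-inactive $T'$ with } T\not\subseteq T' .
\end{equation}

\emph{Step 3: the recursive call.} As $\Lambda'\not\subseteq T'$ implies $T\not\subseteq T'$, statement \eqref{eq:inactive} allows us to apply the induction hypothesis to $\Lambda'$ and $\tilde y$. Let $y'$ be the resulting weight, and set
\[
w_j=w_{j-1}+\tilde y+y' .
\]
The set $T$ is $\Lambda'$-inactive, so $y'$ is $T$-balanced by (ii), and hence so is $w_j$.

Moreover, $\tilde y+y'$ is balanced for every unqualified $T'$ that does not contain $T$. This follows from (i) when $T'$ is $\Lambda'$-active, and from (ii) and \eqref{eq:inactive} when it is $\Lambda'$-inactive. None of $T_1,\ldots,T_{j-1}$ contains $T$, because of the ordering. No $\Lambda$-inactive set contains $T$, because $T\cup\Lambda$ is qualified. Hence $w_j$ has the required properties.

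\emph{Step 4: the norm bound.} We have $\|\tilde y\|\le|\mathcal{M}|\,d(w_{j-1})$, and $\|y'\|\le3\gamma_{\Lambda'}\|\tilde y\|$ by (L2). Therefore
\[
\|w_j-w_{j-1}\|\le(1+3\gamma_{\Lambda'})|\mathcal{M}|\,d(w_{j-1}),\qquad d(w_j)\le d(w_{j-1})+3\|w_j-w_{j-1}\| .
\]
Since $r\le2^K$, the weight $w'=w_r-w$ satisfies $\|w'\|\le\gamma_\Lambda d(w)$ for a constant that depends only on $\Gamma$ and $\Lambda$.
\end{proof}

We apply Lemma~\ref{lem:balance} with $\Lambda=[K]$, for which every unqualified set is active. Write $\gamma=\gamma_{[K]}$, and take $n$ large enough that $2\gamma\epsilon\le1/2$. Let $w$ equal $1$ in the plain mode and $2\gamma\epsilon$ in every other mode. By (L3), the resulting correction satisfies $\|w'\|\le2\gamma\epsilon$. Thus $w+w'$ is at least $1/2$ in the plain mode, and lies in $[0,4\gamma\epsilon]$ elsewhere.

Normalizing $w+w'$ gives a probability distribution $\pi$ on $\Omega\times\mathcal{M}$ that is balanced for every unqualified set. Under $\pi$, the mode is plain with probability $1-O(1/n)$.

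\subsection{The scheme}
The dealer draws $(\omega,\mu)$ from $\pi$, with $\mu=(P,\mathcal{O})$, and the secret is $S=\ell(\omega)$. By balance, $S$ is uniform on $[M]$ and independent of $V_T(\omega,\mu)$ for every unqualified $T$.

To \emph{split} an element of a cyclic group among a set $G$ means to write it as a sum of $|G|$ uniformly random pieces, one for each member, using fresh randomness. The shares consist of three parts.
\begin{enumerate}
\item Each participant $i$ is told whether $i\in P$. If so, it receives $x_i$.
\item For each nonempty $G\subseteq[K]$, the dealer forms a message, equal to $x_G$ if $G\in\mathcal{O}$ and to a blank symbol otherwise. The message is encoded in a fixed cyclic group of order $2^{O(n)}$ and split among $G$. Only the members outside $P$ receive their pieces.
\item For each qualified $Q$, the index of $z$ in a fixed listing of $\mathcal{Z}(x_Q)$ is split among $Q$, and all members receive their pieces. By \eqref{eq:types}, a cyclic group of order $\lceil2^{2n\eta}\rceil$ suffices.
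\end{enumerate}

\emph{Recovery.} A qualified set $Q$ obtains $x_{Q\cap P}$ from the first part and, by \eqref{eq:valid}, obtains $x_{Q\setminus P}$ from the second. The third part then determines $z$, and hence $S$, without error.

\emph{Privacy.} Let $T$ be unqualified. It misses a piece of every index in the third part, and a piece of every message with $G\not\subseteq T\setminus P$. The pieces of these that it does hold are independent and uniform. For $G\subseteq T\setminus P$, its pieces are uniform subject to a sum that is determined by $V_T$. The first part is also determined by $V_T$. Hence the conditional distribution of the shares of $T$, given $(\omega,\mu)$, depends only on $V_T$. These shares are therefore exactly independent of $S$.

\emph{Share size.} The second part has length $O(n)$ and is received with probability $O(1/n)$. Conditioning on whether $i\in P$, we get
\begin{equation}
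H(S_i)\le 1+n(t+\eta)+O(1)+2^K(2n\eta+1).
\end{equation}
Since $H(S)=\log M$, letting $n\to\infty$ yields
\begin{equation}
\sigma(\Gamma)\le\frac{t+(1+2^{K+1})\eta}{s-3\eta}.
\end{equation}
Letting $\eta\to0$ completes the proof of Lemma~\ref{lem:perfect}.

\section{An Explicit Admissible Pair}
\label{app:numbers}
We use a rounded version of Lemm's seven-point example \cite{Lemm}. Let $N$ take the values $-3,\ldots,3$ with probabilities
\[
\tfrac{1}{4000}\,(1,\ 113,\ 897,\ 1978,\ 897,\ 113,\ 1),
\]
and set $X=\lceil N/2\rceil$ and $Y=\lfloor N/2\rfloor$. Then $X+Y=N$, so the pair is admissible. The variable $X$ takes the values $-1,0,1,2$ with probabilities $\frac1{4000}(114,2875,1010,1)$, and $Y$ has the distribution of $-X$. The difference $X-Y$ is the parity of $N$, with distribution $\frac1{4000}(2204,1796)$. Direct evaluation gives
\begin{equation}
H(X+Y)>1.76643,\qquad H(X)=H(Y)<0.99310,\qquad H(X-Y)<0.99249 .
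\end{equation}
Hence $\beta^{\star}>1.76643/0.99310>1.7787$, and $3-\beta^{\star}<1.2213$.

\end{document}
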